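\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{Z-lineshape and Higgs couplings versus\\ 4th generation masses.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two bounds on a chiral 4th generation are derived without assuming a minimal
Higgs sector. The first follows from a combination of the Z width, the W mass
and the weak mixing angle, in which the new fermions cannot compensate each
other. For arbitrary $S$ and $T$, and provided that other new particles do not
lower $U$, a Dirac neutrino of the 4th generation is excluded at 95\% C.~L.\
for $m_N<50$ GeV. The second holds for every $m_N$ and for any number of Higgs
doublets and singlets. Tree-level unitarity and the measured Higgs couplings
require one of the new quarks to be lighter than 215 GeV at 95\% C.~L. This is
below the direct search limits adopted for such models, so the mass window
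left open for them is closed.
\end{abstract}

\section{Introduction}

An extra chiral generation of leptons (N, E) and quarks (U, D) has been
confronted with data many times. In \cite{maltoni} it was found that the
electroweak fit tolerates it particularly well for $m_N\approx50$ GeV, where
the renormalization of the Z wave function compensates the effect of the heavy
fermions. Bulanov, Novikov, Okun, Rozanov and Vysotsky \cite{bulanov} included
the $N\bar N$ threshold in the Z-lineshape and excluded $m_N<46.7\pm0.2$ GeV at
95\% C.~L., for one Higgs doublet, $m_E=100$ GeV and $|m_U-m_D|\le50$ GeV. To
our knowledge this is still the best collider limit on a stable N that makes no
use of Higgs rates.

After the discovery of the Higgs boson $h$, the perturbative model with one
doublet was excluded altogether \cite{djouadi,kuflik}, at $5.3\sigma$ in the
fit of \cite{eberhardt}. That result relies on the Higgs couplings of the
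minimal model, in which U and D triple the $gg\to h$ amplitude. Models with two
doublets were proposed to avoid it \cite{twohdm}. It was shown in \cite{das}
that the new fermions drop out of $gg\to h$, $h\to\gamma\gamma$ and
$h\to Z\gamma$ if the couplings of D and E have the ``wrong'' sign. The type-II
model in the exact wrong-sign limit was then excluded at leading order by
searches for its heavy scalars \cite{kang}, and the growth of the D Yukawa
coupling in this model was pointed out in \cite{kang,raju}.

These arguments depend on the spectrum and couplings of a particular model. The
general restriction is the unitarity bound on the quark masses, about
500--550 GeV \cite{cfh}. The LHC limits for standard decay modes exceed it, but
other modes are possible in extended models. The limits adopted there are
therefore as low as 350 GeV \cite{geller} or 290 GeV \cite{flacco}, and the
benchmarks of \cite{das,kang} lie between 300 and 550 GeV.

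In this paper we obtain two bounds which do not refer to a specific scalar
sector. First, we prove a lower bound on the contribution of the 4th generation
to a combination of observables that is free of $S$ and $T$. It raises the
limit on $m_N$ to 50 GeV for all $m_E\ge100$ GeV, with no restriction on the
quark mass splitting or on the Higgs rates. Second, we lower the unitarity
bound on the lighter new quark to 215 GeV, for any number of doublets and
singlets, any scalar potential and any Yukawa matrices. Together with the
direct limits just quoted, this extends the exclusion for all $m_N$ from the
models of \cite{eberhardt,kang} to the whole class.

In section 2 we find how a threshold shifts the fitted Z width. Section 3 deals
with the polarization operators, and section 4 with the effect of a light N.
The inequality for the Higgs couplings is derived in section 5. Both results
are compared with the data in section 6 and summarized in section 7. All
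numbers follow from the closed formulae below and from published inputs; no new
global fit is performed.

\section{The fitted width near threshold.}

Let $z=m_Z^2$, $w=m_W^2$, $\xi=p^2-z$ and $\gamma=m_Z\Gamma_Z$. We write
propagators as $[p^2-m^2+\Sigma(p^2)]^{-1}$, where $\Sigma$ contains only the
new particles. To first order in $\Sigma_Z$ the resonant cross section obeys
\begin{equation}
\frac{p^2}{\sigma_h}\propto\xi^2+\gamma^2
+2\xi\,\Re[\Sigma_Z(p^2)-\Sigma_Z(z)]+2\gamma\,\Im\Sigma_Z(p^2).
\label{inv}
\end{equation}
As stressed in \cite{bulanov}, $\Sigma_Z$ cannot be expanded in $\xi$ when
$2m_N$ is close to $m_Z$.

However, no expansion is needed. Of the 1991--1995 LEP data, 98.5\% were taken
at three energies, near 89.4, 91.2 and 93.0 GeV \cite{janot}. We represent them
by the points $\xi=0,\pm d$ with $d=0.039z$. As in \cite{bulanov}, we take the
QED correction factor at each energy from the Standard Model (SM). For a
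Breit--Wigner curve the left-hand side of (\ref{inv}) is a quadratic polynomial
in $\xi$. Thus the fit simply draws a parabola through three values of
(\ref{inv}). Its coefficients give $\Gamma_Z^{\rm fit}=\Gamma_Z(1-B)$, with
\begin{equation}
B=\frac{\Re(\Sigma_+-\Sigma_-)}{2d}
+\frac{\gamma\,\Im(\Sigma_++\Sigma_--2\Sigma_0)}{2d^2}
-\frac{\Im\Sigma_0}{\gamma},
\label{B}
\end{equation}
where $\Sigma_\pm=\Sigma_Z(z\pm d)$ and $\Sigma_0=\Sigma_Z(z)$.

Far from thresholds $B$ reduces to the usual wave function factor
$\Sigma_Z'(z)$, but it stays finite for any $m_N$. The published value of
$\Gamma_Z$ can therefore be used near the threshold if $\Sigma_Z'(z)$ is
replaced by $B$. The fitted peak cross section changes only through
$\Im\Sigma_0$, i.~e.\ through the invisible width.\footnote{The fitted $m_Z$ is
shifted as well, by 0.2 MeV for $m_N=50$ GeV. In the notation of section 3 this
changes $\eta$ by $0.002\,\eta_0$. At the threshold the change is of order
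$0.05\,\eta_0$, against a signal above $2.7\,\eta_0$. We neglect it.}

\section{Polarization operators.}

In sections 3 and 4 we assume that N is a Dirac particle and that mixing with
the first three generations is negligible. The new fermions then enter at one
loop only through the polarization operators. Define
$F_i(p^2)=[\Sigma_i(p^2)-\Sigma_i(0)]/p^2$. Let $s_l^2=1-c_l^2$ be the effective
leptonic mixing parameter, and let $\rho$ be the common factor in the partial
widths,
\[
\Gamma_f\propto G_\mu m_Z^3\,\rho\,(1+v_f^2),\qquad v_f=1-4|Q_f|s_l^2 .
\]
In the coefficients we use $s^2=1-c^2=0.2315$.

At fixed bare parameters the shifts are
\begin{gather*}
\delta m_W^2=-\Sigma_W(w),\qquad \delta m_Z^2=-\Sigma_Z(z),\qquad
\delta\ln G_\mu=\Sigma_W(0)/w,\\
\delta\ln\alpha=-F_\gamma(0),\qquad \delta s_l^2=scF_{\gamma Z}(z),\qquad
\delta\rho=\frac{\Sigma_Z(z)}{z}-\frac{\Sigma_W(0)}{w}-\Sigma_Z'(z).
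\end{gather*}
The bare parameters cancel in the following two ratios:
\begin{align}
\delta\ln\frac{G_\mu m_W^2s_l^2}{\alpha}
&=F_\gamma(0)+\frac cs F_{\gamma Z}(z)-F_W(w),\nonumber\\
\delta\ln\frac{m_W^2}{m_Z^2c_l^2\rho}
&=\Sigma_Z'(z)+\frac sc F_{\gamma Z}(z)-F_W(w).
\end{align}
We add them with weights $s^2$ and $c^2$. From now on $\delta$ denotes the
departure from the SM at fixed $\alpha$, $G_\mu$ and $m_Z$. Then
\begin{align}
\eta&\equiv\delta\ln m_W^2+2\delta s_l^2-c^2\delta\rho\nonumber\\
&=c^2\Sigma_Z'(z)+2scF_{\gamma Z}(z)+s^2F_\gamma(0)-F_W(w).
\label{eta}
\end{align}

This quantity is $-\delta\epsilon_2$ of \cite{altarelli}. Its sensitivity to
particles near $m_Z/2$ is known from \cite{barbieri}; see also
\cite{maksymyk}. A heavy sector described by the parameters $S$, $T$, $U$ of
\cite{peskin} adds only $\alpha U/4s^2$ to it. It is also known that $U\ge0$
for a heavy fermion doublet. What we need is an inequality valid at finite
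masses.

Consider a doublet with masses $m_1$, $m_2$ and $N_c$ colours. Put
\begin{gather}
M_x^2=xm_1^2+(1-x)m_2^2,\qquad
\zeta=\frac{x(1-x)p^2}{M_x^2}\le\frac{p^2}{(m_1+m_2)^2},\label{zeta}\\
\varphi(\zeta)=3+\Big(\frac3\zeta-6\Big)\ln(1-\zeta)
=\sum_{n\ge1}\Big(\frac6n-\frac3{n+1}\Big)\zeta^n .\label{phi}
\end{gather}
The standard one-loop functions for left-handed and vector currents are
\begin{align}
\Pi_L&=-\frac12+\int_0^1dx\,x(1-x)
\Big[\varphi(\zeta)-6\ln\frac{M_x^2}{\mu^2}\Big],\nonumber\\
\Pi_V&=-6\int_0^1dx\,x(1-x)\ln\frac{m^2(1-\zeta)}{\mu^2}.
\end{align}
We write $\Pi_W$ for $\Pi_L$ with two different masses. Otherwise both masses
equal that of one fermion $f$, and $\Pi_A=2\Pi_L-\Pi_V$. In units of
$N_c\eta_0$, where
\begin{equation}
\eta_0=\frac{\sqrt2\,G_\mu m_Z^2c^2}{12\pi^2}=8.90\cdot10^{-4},
\end{equation}
the doublet contributes
\begin{gather}
F_W=\Pi_W,\qquad c^2F_Z=\frac14\sum_f(\Pi_A+v_f^2\Pi_V),\nonumber\\
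scF_{\gamma Z}=\frac14\sum_fv_f(1-v_f)\Pi_V,\qquad
s^2F_\gamma=\frac14\sum_f(1-v_f)^2\Pi_V .
\end{gather}
Let $\Delta_i(p^2)=\Pi_i(p^2)-\Pi_i(0)$. On substitution into (\ref{eta}) the
scale $\mu$ cancels, and we get
\begin{gather}
\frac{\eta}{N_c\eta_0}=u\Big(\frac{m_1^2}{m_2^2}\Big)-\Delta_W(w)+P_1+P_2,
\label{doublet}\\
P_f=\frac14\Big[(p^2\Delta_A)'+v_f^2(p^2\Delta_V)'
+2v_f(1-v_f)\Delta_V\Big]_{p^2=z}.\label{P}
\end{gather}
Here the prime is $d/dp^2$, and
\begin{align}
u(y)&=6\int_0^1dx\,x(1-x)\ln\big[xy^{1/2}+(1-x)y^{-1/2}\big]\nonumber\\
&=-\frac56+\frac{2y}{(y-1)^2}+\frac{(y+1)(y^2-4y+1)}{2(y-1)^3}\ln y .
\end{align}

We now bound each term of (\ref{doublet}) for masses above $m_Z/2$. The
integral for $u$ is even and convex in $\ln y$ and vanishes at $y=1$. Hence
$u\ge0$, and $u$ grows with $|\ln y|$.

Next, $\Delta_V=\sum_{n\ge1}V_n(p^2)^n$ with $V_n>0$. By (\ref{phi}) the
corresponding coefficients of $\Delta_A$ are $V_n/(n+1)$. It follows that
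\[
(p^2\Delta_A)'=\Delta_V,\qquad (p^2\Delta_V)'\ge2\Delta_V,\qquad
\Delta_L\le\tfrac34\Delta_V .
\]
Since $v_f>0$ for all four fermions,
\begin{equation}
P_f\ge\tfrac14(1+2v_f)\Delta_V(z)\ge0 .
\label{Pb}
\end{equation}

Finally, every term of the series (\ref{phi}) is a convex function of $M_x^2$.
So $\varphi$ at $M_x^2$ does not exceed $x$ times its value at $m_1^2$ plus
$(1-x)$ times its value at $m_2^2$. Integrating and using the symmetry
$x\leftrightarrow1-x$, we find
\begin{equation}
\Delta_W(w)\le\frac12\sum_f\Delta_L(w)\le\frac38\sum_f\Delta_V(z).
\end{equation}
Altogether
\begin{equation}
\frac{\eta}{N_c\eta_0}\ge\frac18\sum_f(4v_f-1)\Delta_V(z).
\label{pos}
\end{equation}

For quarks $v_U=0.38$ and $v_D=0.69$, and both exceed $1/4$. Thus {\it a quark
doublet can only increase $\eta$, whatever its masses}. The same holds for a
lepton doublet with $m_N\le m_E$, because $v_N=1$ and $\Delta_V$ decreases with
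the mass.

For fermions heavier than 46.5 GeV the whole scan lies below threshold. Then
$B$ is the average of the convex function $\Sigma_Z'$ over $[z-d,z+d]$, so
$B\ge\Sigma_Z'(z)$. The lower bounds therefore remain valid for the fitted
width.

\section{Z-lineshape with a light N.}

Let $m_E\ge m_0\ge m_N>45.5$ GeV. The LEP II limit allows us to take $m_0=100$
GeV \cite{l3}. By (\ref{pos}) and (\ref{Pb}) we may drop the quarks and $P_E$.
We bound $\Delta_W$ by inserting the largest $\zeta$ allowed by (\ref{zeta}).
This gives
\begin{equation}
\frac{\eta}{\eta_0}\ge G\equiv P_N+u\Big(\frac{m_0^2}{m_N^2}\Big)
-\frac16\,\varphi\Big(\frac{m_W^2}{(m_0+45.5~{\rm GeV})^2}\Big).
\label{G}
\end{equation}
The subtracted term is at most 0.268.

For the neutrino $P_N=\frac12(p^2\Delta_L)'$. With $b^2=4m_N^2/p^2-1$,
\begin{equation}
\Delta_L=\frac16+\frac{3-b^2}{2}\,(1-b\,{\rm arccot}\,b).
\label{DL}
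\end{equation}
Above threshold $b=-i\beta$, where $\beta$ is the velocity of N, and the last
bracket becomes $1-\beta\,{\rm artanh}\,\beta+i\pi\beta/2$. There are three
regions of $m_N$.

a) For $m_N\ge46.5$ GeV we differentiate (\ref{DL}) and set $p^2=z$:
\begin{equation}
P_N=\frac{17}{24}+\frac{b^2}{8}+\frac{3-6b^2-b^4}{8b}\,{\rm arccot}\,b .
\label{PN}
\end{equation}
This is a series in $z/m_N^2$ with positive coefficients, so $G$ decreases
monotonically with $m_N$. Its values are given in Table 1.

b) For $m_Z/2-0.02~{\rm GeV}\le m_N<46.5$ GeV the threshold lies inside the
scan, and the derivative must be replaced according to (\ref{B}). Here
$\Im\Sigma_-=0$. The absorptive terms of (\ref{B}) have a non-negative sum if
\[
\Im\Sigma_0\le\frac{\gamma^2}{2(\gamma^2+d^2)}\,\Im\Sigma_+
=0.16\,\Im\Sigma_+ .
\]
This is trivial for $m_N\ge m_Z/2$. For smaller $m_N$ we have $\beta\le0.03$ at
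the peak and $\beta\ge0.193$ at the upper point, so the ratio is below 0.15.
We may therefore drop these terms.

At the upper point $\beta^2\le0.0384$, which gives $\Re\Delta_L\ge1.608$. At
the lower point $b^2\ge0.0396$, which gives $\Delta_L\le1.245$. Hence
\begin{equation}
P_N\ge\frac{1.039\cdot1.608-0.961\cdot1.245}{4\cdot0.039}>3,
\qquad \eta>2.7\,\eta_0 .
\label{thr}
\end{equation}

c) For still smaller $m_N$ the decay $Z\to N\bar N$ is open with
$\beta>0.029$. It adds $\beta(3+\beta^2)/4>0.021$ to the apparent number of
neutrino species $N_\nu$.

\section{Higgs couplings with a 4th generation.}

In this section the lepton masses are arbitrary, and N may be Dirac or
Majorana. We consider a renormalizable theory with the SM gauge group, four
generations, and any number of colourless scalar doublets and singlets. There
are no other coloured particles, and the 125 GeV signal is due to one state
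$h$. Quark mixing, flavour-changing scalar couplings and CP violation are all
allowed.

Collect the neutral components of the doublets into a complex vector $\phi^0$.
In the quark mass basis the diagonal couplings of the three heavy quarks are
\begin{equation}
-{\cal L}=(y_t\cdot\phi^0)\,\bar t_Rt_L+(y_U\cdot\phi^0)\,\bar U_RU_L
+(y_D\cdot\phi^0)\,\bar D_LD_R+{\rm h.c.},
\end{equation}
with $y_f\cdot\langle\phi^0\rangle=m_f$.

Now pass to the real space of all canonically normalized neutral scalars. Let
$e$ be the unit vector along the vacuum values of the doublets, and let $n$ be
the unit vector of $h$. With $v=246.2$ GeV define
\[
k_f=\frac{v}{\sqrt2\,m_f}\,(\Re y_f,\,-\Im y_f),
\]
with zero singlet components. The couplings of $h$ to W and Z and its scalar
couplings to quarks, in SM units, are
\begin{equation}
\kappa_V=n\cdot e,\qquad \kappa_f=n\cdot k_f,\qquad{\rm while}\qquad
e\cdot k_f=1 .
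\label{sum}
\end{equation}
We choose $\kappa_V\ge0$. The last equality says that a chiral quark gets all
its mass from the doublets. It is one of the sum rules of \cite{gunion}.

At leading order the CP-even $gg\to h$ amplitude is proportional to
$\sum_qA_q\kappa_q$. For a heavy quark, with $\tau=m_h^2/4m_q^2<1$,
\begin{equation}
A_q=\frac{3}{2\tau^2}\big[\tau+(\tau-1)\arcsin^2\!\sqrt\tau\big]
=1+\frac{7\tau}{30}+\frac{2\tau^2}{21}+\dots
\end{equation}
This exceeds unity and decreases with the mass; $A_t=1.032$. Summing over
$f=t,U,D$, put
\[
K=\sum_fA_fk_f,\qquad {\cal A}=e\cdot K=\sum_fA_f,\qquad C=n\cdot K .
\]
Thus $C$ is the heavy quark part of the amplitude. We split $n$ and $K$ into
components along $e$ and orthogonal to it. The Cauchy--Schwarz inequality gives
\begin{equation}
C\ge{\cal A}\,\kappa_V-\sqrt{1-\kappa_V^2}\,\sqrt{K^2-{\cal A}^2}.
\label{cs}
\end{equation}
To bring $C$ from 3 down to 1 with $\kappa_V$ close to unity, one needs a long
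vector $K$.

The length of $K$ is limited by unitarity. We follow the method of \cite{cfh};
see \cite{allwicher} for general Yukawa interactions. At energies above all
masses, and with gauge couplings neglected, the eigenvalues of the tree-level
$J=0$ matrix $a_0$ must not exceed $1/2$ in modulus. The same is then true of
its expectation value in any normalized state.

Consider colour-singlet pairs made of a quark and the antiparticle of a quark
of opposite chirality. In this limit each scalar exchange contributes to
$16\pi a_0$ the product of its two couplings, up to a phase. The colour factor
is 3 in the $s$-channel and 1 in the $t$-channel.

A scalar vertex flips chirality, so the elastic scattering of such a pair has
no $t$-channel term. If $y$ is the vector of couplings of the pair to the
scalars, neutral or charged, then $3|y|^2\le8\pi$. That is,
\begin{equation}
|y|\le y_0=\sqrt{8\pi/3},\qquad M\equiv y_0v/\sqrt2=504~{\rm GeV}.
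\label{y0}
\end{equation}

Now take the three pairs $t_R\overline{t_L}$, $U_R\overline{U_L}$ and
$D_L\overline{D_R}$, which all couple to $\phi^0$. With a suitable choice of
their phases, the $s$-channel part of $-16\pi a_0$ is the Gram matrix
$3\,y_f^*\cdot y_{f'}$.

Chirality forbids $t$-channel exchange between the first two pairs. Each of
them can turn into the third by charged scalar exchange, with $f_R\to D_L$ on
one line and $\overline{f_L}\to\overline{D_R}$ on the other. This amplitude is
a scalar product of two vectors of charged couplings. Both vectors obey
(\ref{y0}), so its modulus is at most $y_0^2$, whatever the quark mixing.

For a superposition of the three pairs with coefficients $q_f\ge0$ we therefore
have
\begin{equation}
3\Big|\sum_fq_fy_f\Big|^2-2y_0^2\,q_D(q_t+q_U)\le3y_0^2\sum_fq_f^2 .
\end{equation}
Choose $q_f=A_fM/m_f$. Then $|\sum_fq_fy_f|=y_0|K|$, and
\begin{equation}
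K^2\le K_{\max}^2=q_t^2+q_U^2+q_D^2+\tfrac23\,q_D(q_t+q_U).
\label{Kmax}
\end{equation}

Suppose that the data give $C\le r\kappa_V$ with $r<{\cal A}$. Combining
(\ref{cs}) and (\ref{Kmax}), we arrive at
\begin{equation}
{\cal A}^2+({\cal A}-r)^2\,\frac{\kappa_V^2}{1-\kappa_V^2}\le K_{\max}^2 .
\label{main}
\end{equation}
The number of scalars, their masses, widths and mixing angles have all dropped
out. The left-hand side grows with ${\cal A}$, so we may set ${\cal A}=3.032$.
The right-hand side falls with $m_U$ and $m_D$, so we may replace both by
$m_Q=\min(m_U,m_D)$.

The same derivation applies to U and D alone. In that case $q_t=0$,
${\cal A}=2$, and $r$ is replaced by an upper bound $r'$ on
$(C-A_t\kappa_t)/\kappa_V$.

\section{Comparison with the data.}

We begin with $\eta$. Summing the partial widths, with a QCD factor 1.04 for
quarks, gives $\delta\ln\Gamma_Z=\delta\rho-1.06\,\delta s_l^2$. Hence
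\begin{equation}
\eta=2\frac{\delta m_W}{m_W}+1.19\,\delta s_l^2
-0.7685\,\frac{\delta\Gamma_Z}{\Gamma_Z}.
\end{equation}
The measurements and the input parameters are those compiled in
\cite{gfitter}:
\begin{gather*}
m_Z=91.1879(20)~{\rm GeV},\quad m_t=172.52(60)~{\rm GeV},\quad
m_h=125.13~{\rm GeV},\\
\alpha_s=0.1177(9),\qquad \Delta\alpha^{(5)}_{\rm had}=0.02758(10).
\end{gather*}
The SM predictions follow from the parametrizations of \cite{awramik,dubovyk}
and are listed in Table 2.

In units of $10^{-4}$, the experimental errors of $\Gamma_Z$, $m_W$ and $s_l^2$
contribute 7.1, 1.9 and 1.5 to the error of $\eta$. The corresponding theory
errors contribute 1.5, 1.0 and 0.5. The error of $\alpha_s$ gives 1.5, and the
other inputs together give 0.4. Adding in quadrature, we obtain
\begin{equation}
\eta=(-2.5\pm7.9)\cdot10^{-4},\qquad
\eta<1.18\,\eta_0\quad\mbox{(95\% C.~L., one-sided)}.
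\label{exp}
\end{equation}
As a check, the global fit \cite{gfitter} with free $S$ and $T$ finds
$U=-0.03\pm0.09$, which corresponds to $\eta=(-2.5\pm7.5)\cdot10^{-4}$.

Region c) of section 4 is excluded at more than $3\sigma$ by
$N_\nu=2.9963\pm0.0074$ \cite{janot}. Region b) is excluded at more than
$3\sigma$ by (\ref{thr}) and (\ref{exp}). In region a), Table 1 and the
monotonicity of $G$ show that $G>1.18$ up to 50 GeV. Thus
\begin{equation}
m_N>50~{\rm GeV}\qquad\mbox{at 95\% C.~L.}
\label{mN}
\end{equation}
for all $m_E\ge100$ GeV, all quark masses above the scan, and arbitrary $S$ and
$T$. The limit rises to 56 GeV for $m_E\ge200$ GeV and to 73 GeV for
$m_E\ge400$ GeV.

In (\ref{mN}) it is assumed that any other new particles act through the
polarization operators and do not lower $\eta$. If they give a negative $U$ as
large as $-0.04$, the limit on $G$ becomes 1.56 and we still have $m_N>48.5$
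GeV. The same 48.5 GeV results if, instead, (\ref{exp}) is replaced by the more
conservative CL$_s$ limit, $\eta<1.57\,\eta_0$. If U and D are strongly
coupled, they should be counted among these other particles. Their incalculable
contributions to $S$ and $T$ then do not matter.

We now turn to the Higgs couplings. We use the ATLAS and CMS fits
\cite{atlas,cms} in which the gluon and photon couplings are free parameters
(Table 3). These fits assume no new decays of $h$. If such decays, for example
$h\to N\bar N$, have a total branching ratio Br, all true couplings are larger
than the fitted ones by the factor $(1-{\rm Br})^{-1/2}$. A lower limit on
$\kappa_V$ and limits on ratios of couplings therefore hold for any Br, and so
for any $m_N$.

A CP-odd $gg\to h$ amplitude can only add to the rate. The SM amplitude has
modulus below unity in our normalization, and $|\Re A_b|<0.07$. We allow a
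further 0.05 for the lighter quarks, which corresponds to a charm coupling 3.5
times the SM one. Hence, for either sign of $\kappa_b$,
\[
C\le\bar C=\kappa_g+0.07|\kappa_b|+0.05 .
\]
Table 3 gives $\bar C/\kappa_V=1.03\pm0.07$ and
$(\bar C-A_t\kappa_t)/\kappa_V=0.04\pm0.09$. Here we ignore the positive
correlations between the couplings, which would reduce these errors. We take
\begin{equation}
\kappa_V\ge0.93,\qquad r=1.25,\qquad r'=0.35 .
\label{box}
\end{equation}
The first limit is $2\sigma$ from the central value and the other two are more
than $3\sigma$ away. Their joint confidence level is above 95\%.

With (\ref{box}) the left-hand side of (\ref{main}) is at least 29.5. For
$m_Q=215$ GeV we have $q_t=3.016$ and $q_U=q_D=2.392$, so that
$K_{\max}^2=29.2$. Therefore
\begin{equation}
\min(m_U,m_D)<215~{\rm GeV}\qquad\mbox{at 95\% C.~L.}
\label{mQ}
\end{equation}
No information on the top coupling has been used here.

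A negative $\kappa_t$ is experimentally excluded \cite{atlas26}. If the top
coupling is also CP-even, we can use the two-quark form of (\ref{main}). It
reads $\frac83q_Q^2\ge21.4$ and gives $m_Q<185$ GeV.

The bound (\ref{mQ}) contradicts even the weak limits of 290 and 350 GeV
\cite{flacco,geller}. Table 4 shows the size of the conflict. For $m_Q\ge290$
GeV one would need $\kappa_V<0.89$, or $\kappa_V<0.79$ if the top coupling is
used, while the measured value is $1.02\pm0.05$. Conversely, at $\kappa_V=0.93$
and $\kappa_t\approx1$ the $gg\to h$ amplitude would be at least twice the SM
one. A moderate higher-order correction cannot remove such a discrepancy.

Like any tree-level unitarity bound, (\ref{mQ}) depends on the criterion. With
the looser condition $|a_0|\le1$ the two bounds become 450 and 260 GeV, and the
top coupling is then needed to close the window.

The two-quark result can also be stated with no criterion at all. By (\ref{cs})
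and (\ref{box}), $|K|>2.3\,{\cal A}$. So U or D must have
$|y_f|>2.3\,\sqrt2\,m_f/v$. For $m_Q$ above 0.96 TeV this exceeds $4\pi$,
whereas the mass formula alone would reach $4\pi$ only at 2.2 TeV.

\section{Conclusions.}

We have shown that the effect of a light N on the combination $\eta$ of
$\Gamma_Z$, $m_W$ and $s_l^2$ cannot be compensated by the rest of the 4th
generation. The threshold region is covered by a finite-difference form of the
wave function factor. At 95\% C.~L.\ this excludes $m_N<50$ GeV, compared with
46.7 GeV in \cite{bulanov}. The limit holds for arbitrary $S$ and $T$ and
requires no knowledge of Higgs production or decay.

We have also shown that, with any set of Higgs doublets and singlets, the 4th
generation can be hidden in $gg\to h$ without violating tree-level unitarity
only if one of its quarks is lighter than 215 GeV. Given the direct limits on
the quarks, the perturbative 4th generation is excluded in all these models for
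every $m_N$. For one doublet this adds nothing to the significance found in
\cite{eberhardt}. The gain is that the conclusion no longer depends on the
number, spectrum or couplings of the scalars.

We have not derived a lower limit on the quark masses valid for every
conceivable decay, so a quark below 215 GeV that has escaped all searches
remains a logical possibility. The second bound also does not cover strongly
coupled theories, additional coloured particles, or scalars in higher SU(2)
representations \cite{other}. In these cases the lineshape bound still applies,
under the assumptions stated for it.

\newpage
\begin{center}
Table 1.\\ The lower bound $G$ of eq.~(\ref{G}). Masses are in GeV.

\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_0$ & $m_N$ & $P_N$ & $u$ & $\varphi/6$ & $G$\\ \hline
100 & 48.5 & 1.649 & 0.200 & 0.267 & 1.58\\
100 & 50 & 1.289 & 0.184 & 0.267 & 1.21\\
200 & 56 & 0.720 & 0.566 & 0.084 & 1.20\\
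400 & 73 & 0.309 & 0.927 & 0.025 & 1.21\\ \hline
\end{tabular}
\end{center}

\begin{center}
Table 2.\\ Electroweak observables. The value of $s_l^2$ is the weighted mean
of the LEP/SLD and hadron collider averages, 0.23150(16) and 0.23149(21)
\cite{gfitter}. As in \cite{gfitter}, the W mass average omits the discrepant
CDF result.

\medskip
\begin{tabular}{|c|c|c|c|}
\hline
 & measured & SM & theory error\\ \hline
$m_W$, MeV & $80362.5\pm7.7$ & 80356.1 & 4\\
$s_l^2$ & $0.231496\pm0.000127$ & 0.231505 & 0.000043\\
$\Gamma_Z$, MeV & $2495.5\pm2.3$ & 2494.22 & 0.5\\ \hline
\end{tabular}
\end{center}

\begin{center}
Table 3.\\ Higgs couplings \cite{atlas,cms}, with symmetrized errors.
$\kappa_V$ is the mean of $\kappa_W$ and $\kappa_Z$, whose errors are taken as
fully correlated. The last column is our weighted mean, with the two
experiments treated as independent.

\medskip
\begin{tabular}{|c|c|c|c|}
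\hline
 & ATLAS & CMS & mean\\ \hline
$\kappa_W$ & $1.05\pm0.06$ & $1.02\pm0.08$ & \\
$\kappa_Z$ & $0.99\pm0.06$ & $1.04\pm0.07$ & \\
$\kappa_V$ & $1.02\pm0.06$ & $1.03\pm0.075$ & $1.024\pm0.047$\\
$\kappa_g$ & $0.95\pm0.07$ & $0.92\pm0.08$ & $0.937\pm0.053$\\
$\kappa_t$ & $0.94\pm0.11$ & $1.01\pm0.11$ & $0.975\pm0.078$\\
$|\kappa_b|$ & $0.89\pm0.11$ & $0.99\pm0.16$ & $0.92\pm0.09$\\ \hline
\end{tabular}
\end{center}

\begin{center}
Table 4.\\ Upper bounds on $\kappa_V$ from eq.~(\ref{main}).

\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_Q$, GeV & 185 & 215 & 290 & 350\\ \hline
$q_Q$ & 2.800 & 2.392 & 1.757 & 1.451\\ \hline
$t$, U, D ($r=1.25$) & 0.945 & 0.929 & 0.887 & 0.853\\
U, D ($r'=0.35$) & 0.929 & 0.898 & 0.781 & 0.611\\ \hline
\end{tabular}
\end{center}

\end{document}
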